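\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}

\title{Components of $V(m\rho)\otimes V(n\rho)$ and Littlewood--Richardson
coefficients for the affine root systems $A_{r-1}^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending a conjecture of Kostant, Biswal and Jeralds have conjectured that,
for $m\geq n$, the module $V(m\rho)\otimes V(n\rho)$ contains $V(m\rho+\beta)$
whenever $\beta$ is a weight of $V(n\rho)$ and $m\rho+\beta$ is dominant. Among
the affine Lie algebras, they proved this for $\widehat{sl}_{2}$. We prove it
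for $\widehat{sl}_{r}$ in every rank. More generally, we obtain the same
description of the components of $V(\kappa)\otimes V(\mu)$ as soon as each
Dynkin label of $\kappa$ is at least as large as all the Dynkin labels of
$\mu$. When $\beta$ is $\delta$-maximal, we identify the multiplicity of
$V(\kappa+\beta)$ with a single Littlewood--Richardson coefficient. We also
show that the conjecture cannot be extended to all symmetrizable Kac--Moody
algebras.
\end{abstract}

\section{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra with simple coroots $h_{i}$,
$i\in I$. For a dominant weight $\mu$, write $V(\mu)$ for the irreducible
module of highest weight $\mu$ and $\Pi(\mu)$ for its set of weights. The
tensor product of two such modules decomposes as
\[
V(\kappa)\otimes V(\mu)=\bigoplus_{\nu}V(\nu)^{\oplus c_{\kappa,\mu}^{\nu}},
\]
and $c_{\kappa,\mu}^{\nu}=0$ unless $\nu-\kappa\in\Pi(\mu)$. In general this
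necessary condition is far from sufficient. In finite type it becomes
sufficient when $\kappa$ is so deep in the dominant chamber that all of
$\kappa+\Pi(\mu)$ is dominant. In affine type this never happens if $\mu$ has
positive level.

Let $\rho$ be the sum of the fundamental weights. In finite type, Kostant
conjectured that every dominant weight $\nu\leq2\rho$ is the highest weight of
a component of $V(\rho)\otimes V(\rho)$. Berenstein and Zelevinsky \cite{BZ}
proved this for $sl_{r}$. Chiriv\`{\i}, Kumar and Maffei \cite{CKM} proved it in
all finite types up to a saturation factor, and showed that the weights in
question are exactly the dominant weights in $\rho+\Pi(\rho)$. Jeralds and
Kumar \cite{JK} extended the conjecture to affine Lie algebras and established
it for $\widehat{sl}_{r}$.

In \cite{BJ}, Biswal and Jeralds conjecture that, for simple and untwisted
affine Lie algebras, the components of $V(m\rho)\otimes V(n\rho)$ with
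$m\geq n$ are indexed by all the dominant weights in $m\rho+\Pi(n\rho)$. They
prove this up to a saturation factor, and without any factor for $sl_{r}$ and
for $\widehat{sl}_{2}$. For $\widehat{sl}_{r}$ with $r\geq3$ and $m\neq n$, they
reduce the problem to the $\delta$-maximal weights $\beta\in\Pi(n\rho)$ and
solve it for those $\beta$ which are themselves dominant. They leave the
remaining weights open.

In this article we settle their conjecture for all the algebras
$\widehat{sl}_{r}$. In fact the two highest weights need not be multiples of
$\rho$. We prove (Theorem \ref{th_main}) that, for $\g=\widehat{sl}_{r}$ and
dominant weights $\kappa,\mu,\nu$ with
$\min_{i}\kappa(h_{i})\geq\max_{i}\mu(h_{i})$, we have
\begin{equation}
c_{\kappa,\mu}^{\nu}\neq0\Longleftrightarrow\nu-\kappa\in\Pi(\mu).
\label{eq_main}
\end{equation}
We do not settle the conjecture outside type $A$.

The proof uses the fact that, in type $A_{r-1}^{(1)}$, every $\delta$-maximal
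weight of $V(\mu)$ lies on a proper face of the convex hull of $\Pi(\mu)$. An
element $w$ of the Weyl group carries a standard face onto this face. It
identifies $c_{\kappa,\mu}^{\nu}$ with a multiplicity for $sl_{r}$ in which
$\kappa$ is replaced by $w^{-1}\kappa$. Even when $\kappa=m\rho$, this new
weight need not be a multiple of the Weyl vector of $sl_{r}$. Its Dynkin labels
are nevertheless at least $m$, so the more general hypothesis of
(\ref{eq_main}) is preserved by the reduction.

Several ingredients come from earlier work. Reduction rules on faces go back to
Brion \cite{Br} and Roth \cite{Ro}, and were used in affine type by Ressayre
\cite{Re}. We give a direct proof of the case we need. Our verification of the
Horn inequalities extends the computations of \cite{CKM} and \cite{BJ}. The use
of the coset Virasoro algebra to descend along $\delta$-strings follows
\cite{KW}, \cite{BK}, \cite{JK} and \cite{BJ}.

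\bigskip

Section 2 collects the facts we use on tensor products, Horn inequalities and
the coset construction. In Section 3 we prove the reduction to a subalgebra of
finite type and treat $sl_{r}$. Section 4 contains the proof of
(\ref{eq_main}), followed by examples which limit its possible extensions.

\bigskip

\noindent\textbf{Notation:} For a weight $\lambda$ we write
$\lambda_{i}=\lambda(h_{i})$ for its Dynkin labels. Dominant weights are always
assumed to be integral.

\section{Background}

\subsection{Conventions for Kac--Moody algebras}

We follow \cite{Kac}. Let $\g=\mathfrak{n}_{-}\oplus\h\oplus\mathfrak{n}_{+}$ be
a symmetrizable Kac--Moody algebra over $\mathbb{C}$, with Chevalley generators
$e_{i},f_{i}$, simple roots $\alpha_{i}$ and Weyl group $W$. For a positive real
root $\alpha$, we denote by $\alpha^{\vee}$ its coroot and by $e_{\alpha}$ a
generator of the line $\g_{\alpha}$.

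Let $\mu$ be dominant. The set $\Pi(\mu)$ is $W$-stable, it is contained in
$\mu-\sum_{i}\mathbb{Z}_{\geq0}\alpha_{i}$, and each of its elements is
$W$-conjugate to a dominant weight \cite[Chapters 10 and 11]{Kac}. Each
$w\in W$ lifts to a linear automorphism $\dot{w}$ of $V(\mu)$ which sends
$V(\mu)_{\beta}$ onto $V(\mu)_{w\beta}$ and conjugates the action of
$\g_{\alpha}$ into that of $\g_{w\alpha}$ \cite[\S3.8]{Kac}.

For $J\subset I$ of finite type, let $\g_{J}$ be the semisimple Lie algebra
generated by the $e_{j},f_{j}$ with $j\in J$, and let $W_{J}$ be its Weyl group.
Set
\[
Q_{J}=\sum_{j\in J}\mathbb{Z}\alpha_{j},\qquad
W^{J}=\{w\in W:w\alpha_{j}>0\text{ for all }j\in J\}.
\]
Then $W=W^{J}W_{J}$. We write $\lambda|_{J}$ for the weight of $\g_{J}$ with
labels $\lambda_{j}$, $j\in J$. The subspace
\[
V_{J}(\mu)=\bigoplus_{\beta\in\mu+Q_{J}}V(\mu)_{\beta}
\]
is the irreducible $\g_{J}$-module of highest weight $\mu|_{J}$. The Cartan
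matrix of $\g_{J}$ is invertible, so $\beta\mapsto\beta|_{J}$ is injective on
$\mu+Q_{J}$. Hence the sum above is also the weight decomposition for $\g_{J}$.
We denote by $\Pi_{J}(\mu)=\Pi(\mu)\cap(\mu+Q_{J})$ the set of $\h$-weights of
$V_{J}(\mu)$, and by $c^{J}(\kappa,\mu;\nu)$ the tensor product multiplicity
for $\g_{J}$ attached to $\kappa|_{J},\mu|_{J},\nu|_{J}$ when these are
dominant.

\subsection{Tensor product multiplicities}

The following description is due to Parthasarathy, Ranga Rao and Varadarajan
\cite{PRV} in finite type. We recall why it holds in general.

\begin{lemma}
\label{lem_PRV}For dominant weights $\kappa,\mu,\nu$, the multiplicity
$c_{\kappa,\mu}^{\nu}$ is the dimension of
\[
E_{\kappa,\mu}^{\nu}=\{v\in V(\mu)_{\nu-\kappa}:e_{i}^{\kappa_{i}+1}v=0
\text{ for all }i\in I\}.
\]
Moreover $e_{\alpha}^{\kappa(\alpha^{\vee})+1}v=0$ for all
$v\in E_{\kappa,\mu}^{\nu}$ and all positive real roots $\alpha$.
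\end{lemma}

\begin{proof}
By complete reducibility, $c_{\kappa,\mu}^{\nu}$ is the dimension of the space
of $\mathfrak{n}_{+}$-invariant vectors of weight $\nu$ in
$V(\kappa)\otimes V(\mu)$. Let $V(\kappa)^{\ast}$ be the restricted dual. Only
finitely many spaces $V(\kappa)_{\tau}\otimes V(\mu)_{\nu-\tau}$ are nonzero.
Thus these vectors correspond to the $\mathfrak{n}_{+}$-module maps
$\varphi:V(\kappa)^{\ast}\rightarrow V(\mu)$ which shift weights by $\nu$.

By \cite[Corollary 10.4]{Kac}, the $\mathfrak{n}_{+}$-module $V(\kappa)^{\ast}$
is generated by a vector $\xi$ of weight $-\kappa$, with defining relations
$e_{i}^{\kappa_{i}+1}\xi=0$. So $\varphi\mapsto\varphi(\xi)$ is an isomorphism
onto $E_{\kappa,\mu}^{\nu}$. Finally, $\xi$ is a lowest weight vector for the
copy of $sl_{2}$ attached to $\alpha$, which acts locally finitely. Hence
$e_{\alpha}^{\kappa(\alpha^{\vee})+1}\xi=0$, and the last assertion follows.
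\end{proof}

In particular $c_{\kappa,\mu}^{\nu}\neq0$ implies $\nu-\kappa\in\Pi(\mu)$. The
conjecture below is a converse to this implication.

\begin{conjecture}
\label{conj}\cite[Conjecture 2]{BJ} Let $\g$ be a simple or an untwisted affine
Lie algebra, and let $m\geq n\geq0$ be integers. If $\beta\in\Pi(n\rho)$ and
$m\rho+\beta$ is dominant, then $V(m\rho+\beta)$ occurs in
$V(m\rho)\otimes V(n\rho)$.
\end{conjecture}

\subsection{Horn inequalities}

Write $\mathrm{LR}_{a,b}^{c}$ for the Littlewood--Richardson coefficients. To a
subset $X=\{x_{1}<\cdots<x_{s}\}$ of $\{1,\ldots,r\}$ we attach the partition
$\tau(X)=(x_{s}-s,\ldots,x_{1}-1)$. The next theorem combines the results of
Klyachko \cite{Kl} and of Knutson and Tao \cite{KT}; see also \cite{Fu}.

\begin{theorem}
\label{th_Horn}Let $a,b,c$ be partitions with at most $r$ parts such that
$|c|=|a|+|b|$. Then $\mathrm{LR}_{a,b}^{c}\neq0$ if and only if
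\[
\sum_{z\in Z}c_{z}\leq\sum_{x\in X}a_{x}+\sum_{y\in Y}b_{y}
\]
for all subsets $X,Y,Z$ of $\{1,\ldots,r\}$ of the same cardinality $s<r$ such
that $\mathrm{LR}_{\tau(X),\tau(Y)}^{\tau(Z)}\neq0$.
\end{theorem}

\subsection{The algebra $\widehat{sl}_{r}$ and the coset construction}

\label{sub_aff}Suppose that $\g=\widehat{sl}_{r}$ is of type $A_{r-1}^{(1)}$,
with $r\geq2$ and $I=\{0,\ldots,r-1\}$. We include the derivation in $\g$, so
that $V(\nu)$ and $V(\nu-\delta)$ are not isomorphic. Here
$\delta=\alpha_{0}+\cdots+\alpha_{r-1}$ is the null root. It is fixed by $W$ and
its Dynkin labels are zero. For any $p\in I$, the subalgebra
$\g_{I\setminus\{p\}}$ is isomorphic to $sl_{r}$.

Every weight can be written $\lambda=\overline{\lambda}+k\Lambda_{0}+z\delta$,
where $\overline{\lambda}$ is a weight of $sl_{r}$ and $k=\sum_{i}\lambda_{i}$
is the level. We take $\rho=\overline{\rho}+r\Lambda_{0}$. The invariant form is
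normalized by $(\alpha_{i}|\alpha_{i})=2$ and $(\Lambda_{0}|\Lambda_{0})=0$, so
that
\begin{equation}
(\lambda+2\rho|\lambda)=(\overline{\lambda}+2\overline{\rho}|\overline{\lambda})
+2z(k+r).\label{eq_cas}
\end{equation}
For weights $\kappa,\mu,\nu$ of levels $k,l,k+l$, set
\[
h_{\kappa,\mu}^{\nu}=\frac{(\kappa+2\rho|\kappa)}{2(k+r)}
+\frac{(\mu+2\rho|\mu)}{2(l+r)}-\frac{(\nu+2\rho|\nu)}{2(k+l+r)}.
\]
We need the following part of the construction of Goddard, Kent and Olive
\cite{GKO}; see \cite[Lecture 10]{KR}.

\begin{proposition}
\label{prop_GKO}Let $\kappa,\mu$ be dominant weights of positive levels. There
exist operators $L_{-1},L_{0},L_{1}$ on $V(\kappa)\otimes V(\mu)$ such that:

\begin{enumerate}
\item $L_{j}$ commutes with $[\g,\g]$ and shifts weights by $j\delta$,

\item $[L_{1},L_{-1}]=2L_{0}$ and $[L_{0},L_{\pm1}]=\mp L_{\pm1}$,

\item $L_{0}$ acts by the scalar $h_{\kappa,\mu}^{\nu}$ on each submodule
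isomorphic to $V(\nu)$.
\end{enumerate}
\end{proposition}

\section{Reduction to Littlewood--Richardson coefficients}

\subsection{Weights lying on a face}

In this subsection $\g$ is any symmetrizable Kac--Moody algebra. If $\lambda$ is
dominant, $w\in W^{J}$ and $j\in J$, then $(w^{-1}\lambda)_{j}$ is the value of
$\lambda$ on the positive coroot $wh_{j}$. Therefore
\begin{equation}
(w^{-1}\lambda)_{j}\geq\min_{i\in I}\lambda_{i}\qquad\text{for all }j\in J.
\label{eq_labels}
\end{equation}
In particular $(w^{-1}\lambda)|_{J}$ is dominant.

\begin{proposition}
\label{prop_face}Let $\kappa,\mu$ be dominant, let $J\subset I$ be of finite
type, and let $w\in W^{J}$ and $\eta\in\Pi_{J}(\mu)$. If $\nu=\kappa+w\eta$ is
dominant, then
\[
c_{\kappa,\mu}^{\nu}=c^{J}(w^{-1}\kappa,\mu;w^{-1}\nu).
\]
\end{proposition}

\begin{proof}
We have $w^{-1}\nu-w^{-1}\kappa=\eta$. By Lemma \ref{lem_PRV} applied to
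$\g_{J}$, the right hand side is the dimension of
\[
F=\{v\in V(\mu)_{\eta}:e_{j}^{\kappa(wh_{j})+1}v=0\text{ for all }j\in J\}.
\]
So it suffices to prove that $\dot{w}F=E_{\kappa,\mu}^{\nu}$. The last assertion
of Lemma \ref{lem_PRV}, applied to the positive real roots $w\alpha_{j}$, gives
$\dot{w}^{-1}E_{\kappa,\mu}^{\nu}\subset F$.

Conversely, let $v\in F$ be nonzero and set $u=\dot{w}v$. Fix $i\in I$ and set
$\gamma=w^{-1}\alpha_{i}$. We show that $e_{i}^{\kappa_{i}+1}u=0$ by
distinguishing three cases.

\smallskip

\noindent(i) Suppose $\gamma\notin Q_{J}$ and $\gamma>0$. Then
$\mu-(\eta+\gamma)$ has a negative coefficient on some simple root outside $J$.
Thus $\eta+\gamma\notin\Pi(\mu)$, and so $w\eta+\alpha_{i}\notin\Pi(\mu)$. This
gives $e_{i}u=0$.

\smallskip

\noindent(ii) Suppose $\gamma\notin Q_{J}$ and $\gamma<0$. The same argument,
applied to $\eta-\gamma$, gives $f_{i}u=0$. Hence $u$ is a lowest weight vector
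for the $i$-th copy of $sl_{2}$. It follows that $d=-(w\eta)_{i}$ is nonnegative
and $e_{i}^{d+1}u=0$. Since $\nu_{i}=\kappa_{i}-d\geq0$, we obtain
$e_{i}^{\kappa_{i}+1}u=0$.

\smallskip

\noindent(iii) Suppose $\gamma\in Q_{J}$. Write
$\gamma=\pm\sum_{j\in J}n_{j}\alpha_{j}$ with $n_{j}\in\mathbb{Z}_{\geq0}$. Then
$\alpha_{i}=\pm\sum_{j}n_{j}w\alpha_{j}$, and the roots $w\alpha_{j}$ are
positive. By comparing heights, we see that $\gamma=\alpha_{j}$ for some
$j\in J$. So $wh_{j}=h_{i}$, and the relation $e_{j}^{\kappa(wh_{j})+1}v=0$
becomes $e_{i}^{\kappa_{i}+1}u=0$.
\end{proof}

\subsection{The case of $sl_{r}$}

For $\kappa=m\rho$ and $\mu=n\rho$, the next proposition is contained in
\cite{BJ}. We need it for arbitrary weights because of the twist by $w$ in
Proposition \ref{prop_face}.

\begin{proposition}
\label{prop_fin}Let $\kappa,\mu,\nu$ be dominant weights of $sl_{r}$. Suppose
there is an integer $m$ such that $\kappa_{i}\geq m\geq\mu_{i}$ for all $i$. If
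$\nu-\kappa\in\Pi(\mu)$, then $c_{\kappa,\mu}^{\nu}\neq0$.
\end{proposition}

\begin{proof}
Represent $\kappa$ and $\mu$ by partitions $a$ and $b$ with at most $r$ parts.
Then
\begin{equation}
a_{i}-a_{i+1}\geq m\geq b_{i}-b_{i+1}\qquad(1\leq i<r).\label{eq_gaps}
\end{equation}
Represent $\nu-\kappa$ by the content $g=(g_{1},\ldots,g_{r})$ of a semistandard
tableau of shape $b$. The sum of any $s$ coordinates of $g$ is at most
$b_{1}+\cdots+b_{s}$. Since $\nu$ is dominant, $c=a+g$ is a partition. We have
$|c|=|a|+|b|$ and $c_{\kappa,\mu}^{\nu}=\mathrm{LR}_{a,b}^{c}$.

Let $X,Y,Z$ be as in Theorem \ref{th_Horn}, with elements $x_{t},y_{t},z_{t}$
listed in increasing order. The nonvanishing of
$\mathrm{LR}_{\tau(X),\tau(Y)}^{\tau(Z)}$ implies $\tau(X)\subset\tau(Z)$ and
$|\tau(Z)|=|\tau(X)|+|\tau(Y)|$. This means that
\[
x_{t}\leq z_{t}\text{ for all }t\qquad\text{and}\qquad
\sum_{t=1}^{s}(z_{t}-x_{t})=\sum_{t=1}^{s}(y_{t}-t).
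\]
From (\ref{eq_gaps}) we deduce
\[
\sum_{t=1}^{s}(a_{x_{t}}-a_{z_{t}})\geq m\sum_{t=1}^{s}(z_{t}-x_{t})
=m\sum_{t=1}^{s}(y_{t}-t)\geq\sum_{t=1}^{s}(b_{t}-b_{y_{t}}).
\]
Therefore
\[
\sum_{t=1}^{s}c_{z_{t}}\leq\sum_{t=1}^{s}a_{z_{t}}+\sum_{t=1}^{s}b_{t}
\leq\sum_{t=1}^{s}a_{x_{t}}+\sum_{t=1}^{s}b_{y_{t}},
\]
and Theorem \ref{th_Horn} applies.
\end{proof}

\section{Proof of Conjecture \ref{conj} for $\widehat{sl}_{r}$}

In the first three subsections $\g=\widehat{sl}_{r}$, with the notation of
\ref{sub_aff}.

\subsection{The $\delta$-maximal components}

A weight $\beta\in\Pi(\mu)$ is called $\delta$-maximal if
$\beta+\delta\notin\Pi(\mu)$. For dominant $\delta$-maximal weights, the
observation behind the next lemma is \cite[Proposition 4.4]{BK}.

\begin{lemma}
\label{lem_max}Let $\mu$ be dominant and let $\beta\in\Pi(\mu)$. There exist a
subset $J=I\setminus\{p\}$, an element $w\in W^{J}$, a weight
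$\eta\in\Pi_{J}(\mu)$ and an integer $s\geq0$ such that
\[
\beta=w\eta-s\delta.
\]
The weight $w\eta$ is $\delta$-maximal. If $\beta$ is $\delta$-maximal and $\mu$
has positive level, then $s=0$.
\end{lemma}

\begin{proof}
Write $\beta=u\beta'$ with $u\in W$ and $\beta'\in\Pi(\mu)$ dominant. We have
$\mu-\beta'=\sum_{i}n_{i}\alpha_{i}$ with $n_{i}\in\mathbb{Z}_{\geq0}$. Choose
$p$ such that $s=n_{p}$ is minimal, and set $J=I\setminus\{p\}$. Then
\[
\beta'+s\delta=\mu-\sum_{j\in J}(n_{j}-s)\alpha_{j}
\]
has the same Dynkin labels as $\beta'$. Its restriction to $\g_{J}$ is thus a
dominant weight below $\mu|_{J}$, and hence a weight of the finite dimensional
module $V_{J}(\mu)$. So $\beta'+s\delta\in\Pi_{J}(\mu)$.

Now write $u=wx$ with $w\in W^{J}$ and $x\in W_{J}$, and set
$\eta=x(\beta'+s\delta)$. Then $\eta\in\Pi_{J}(\mu)$ and
$\beta=w\eta-s\delta$. The coefficient of $\alpha_{p}$ in $\mu-(\eta+\delta)$ is
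$-1$. Thus neither $\eta+\delta$ nor $w\eta+\delta$ belongs to $\Pi(\mu)$.

In positive level, $\Pi(\mu)$ is stable under subtraction of $\delta$
\cite[\S12.6]{Kac}. So if $s\geq1$, then $\beta+\delta=w\eta-(s-1)\delta$ is a
weight and $\beta$ is not $\delta$-maximal.
\end{proof}

\begin{proposition}
\label{prop_max}Let $\kappa,\mu$ be dominant, and let $J=I\setminus\{p\}$,
$w\in W^{J}$ and $\eta\in\Pi_{J}(\mu)$. Suppose that $\nu=\kappa+w\eta$ is
dominant. Then $c_{\kappa,\mu}^{\nu}$ is the Littlewood--Richardson coefficient
$c^{J}(w^{-1}\kappa,\mu;w^{-1}\nu)$. It is nonzero if
$\min_{i}\kappa_{i}\geq\max_{i}\mu_{i}$.
\end{proposition}

\begin{proof}
Since $\g_{J}\simeq sl_{r}$, the first assertion is Proposition
\ref{prop_face}. For the second, set $m=\min_{i}\kappa_{i}$. By
(\ref{eq_labels}) we have $(w^{-1}\kappa)_{j}\geq m\geq\mu_{j}$ for all
$j\in J$. Moreover $w^{-1}\nu-w^{-1}\kappa=\eta$ is a weight of $V_{J}(\mu)$. We
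conclude by Proposition \ref{prop_fin}.
\end{proof}

\noindent\textbf{Example:} Take $r=3$, $\kappa=3\rho$, $\mu=\rho$, $J=\{1,2\}$,
$w=s_{0}$ and $\eta=\rho-\alpha_{1}-\alpha_{2}$. The $\delta$-maximal weight
$w\eta$ has labels $(-3,3,3)$, so it is not dominant. The weight
$\nu=4\rho-3\alpha_{0}-\alpha_{1}-\alpha_{2}$ has labels $(0,6,6)$. Both
$w^{-1}\kappa$ and $w^{-1}\nu$ have labels $(6,6)$ on $J$, and $V_{J}(\mu)$ is
the adjoint representation of $sl_{3}$. Hence $c_{3\rho,\rho}^{\nu}=2$.

\subsection{Positivity of $h_{\kappa,\mu}^{\nu}$}

For multiples of $\rho$, the positivity below is proved in \cite{BJ}. For
general weights we use the classical inequality (\ref{eq_KP}), whose proof in
type $A$ is short.

\begin{lemma}
\label{lem_h}Let $\kappa,\mu$ be dominant weights of positive levels $k,l$, and
suppose $\kappa_{i}\geq1$ for all $i\in I$. If $c_{\kappa,\mu}^{\nu}\neq0$, then
$h_{\kappa,\mu}^{\nu}>0$.
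\end{lemma}

\begin{proof}
Set $\pi=\kappa+\mu$. Then $\pi-\nu$ is a nonnegative combination of simple
roots and $\pi+\nu+2\rho$ is dominant. So
\[
(\pi+2\rho|\pi)-(\nu+2\rho|\nu)=(\pi-\nu|\pi+\nu+2\rho)\geq0,
\]
which gives $h_{\kappa,\mu}^{\nu}\geq h_{\kappa,\mu}^{\pi}$. By (\ref{eq_cas}),
the coefficients of $\delta$ cancel in $h_{\kappa,\mu}^{\pi}$, and we obtain
\begin{equation}
2(k+l+r)h_{\kappa,\mu}^{\pi}
=l\,\frac{(\overline{\kappa}+2\overline{\rho}|\overline{\kappa})}{k+r}
+k\,\frac{(\overline{\mu}+2\overline{\rho}|\overline{\mu})}{l+r}
-2(\overline{\kappa}|\overline{\mu}).\label{eq_h}
\end{equation}
For every positive root $\alpha$ of $sl_{r}$ we have
$0\leq(\overline{\kappa}|\alpha)\leq k-\kappa_{0}$. Summing over these roots
yields
\begin{equation}
r\,|\overline{\kappa}|^{2}=\sum_{\alpha}(\overline{\kappa}|\alpha)^{2}
\leq k\sum_{\alpha}(\overline{\kappa}|\alpha)
=2k(\overline{\kappa}|\overline{\rho}).\label{eq_KP}
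\end{equation}
The inequality is strict, since
$0<(\overline{\kappa}|\alpha_{1})\leq k-\kappa_{0}<k$. The same argument gives
the weak inequality for $\mu$. These two inequalities can be rewritten as
\[
\frac{(\overline{\kappa}+2\overline{\rho}|\overline{\kappa})}{k+r}
>\frac{|\overline{\kappa}|^{2}}{k}\qquad\text{and}\qquad
\frac{(\overline{\mu}+2\overline{\rho}|\overline{\mu})}{l+r}
\geq\frac{|\overline{\mu}|^{2}}{l}.
\]
Thus the right hand side of (\ref{eq_h}) is strictly greater than
\[
\frac{l}{k}|\overline{\kappa}|^{2}+\frac{k}{l}|\overline{\mu}|^{2}
-2(\overline{\kappa}|\overline{\mu})
=\frac{|l\overline{\kappa}-k\overline{\mu}|^{2}}{kl}\geq0,
\]
which proves the lemma.
\end{proof}

\subsection{The components of $V(\kappa)\otimes V(\mu)$}

\begin{theorem}
\label{th_main}Let $r\geq2$, and let $\kappa,\mu,\nu$ be dominant weights of
$\widehat{sl}_{r}$ such that $\min_{i}\kappa_{i}\geq\max_{i}\mu_{i}$. Then
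$V(\nu)$ occurs in $V(\kappa)\otimes V(\mu)$ if and only if
$\nu-\kappa\in\Pi(\mu)$.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{lem_PRV}. If $\mu$ has level zero, then
$V(\mu)$ has dimension one and the theorem is clear. So suppose that $\mu$ has
positive level. The hypothesis then gives $\kappa_{i}\geq1$ for all $i$.

Assume $\nu-\kappa\in\Pi(\mu)$, and write $\nu-\kappa=w\eta-s\delta$ as in Lemma
\ref{lem_max}. The weight $\nu'=\kappa+w\eta=\nu+s\delta$ is dominant. By
Proposition \ref{prop_max}, there is a nonzero $\mathfrak{n}_{+}$-invariant
vector $v$ of weight $\nu'$ in $V(\kappa)\otimes V(\mu)$.

Consider the operators of Proposition \ref{prop_GKO}. The vector $L_{1}v$ is
$\mathfrak{n}_{+}$-invariant of weight $\nu'+\delta$. Since
$\nu'+\delta-\kappa=w\eta+\delta\notin\Pi(\mu)$, Lemma \ref{lem_PRV} forces
$L_{1}v=0$. We also have $L_{0}v=hv$, where $h=h_{\kappa,\mu}^{\nu'}$ is positive
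by Lemma \ref{lem_h}. The commutation relations now give
\[
L_{1}L_{-1}^{t}v=t(2h+t-1)L_{-1}^{t-1}v\qquad\text{for all }t\geq1.
\]
By induction on $t$, none of the vectors $L_{-1}^{t}v$ vanishes. In particular
$L_{-1}^{s}v$ is a nonzero $\mathfrak{n}_{+}$-invariant vector of weight
$\nu'-s\delta=\nu$. Hence $c_{\kappa,\mu}^{\nu}\neq0$.
\end{proof}

Taking $\kappa=m\rho$ and $\mu=n\rho$, we obtain:

\begin{corollary}
Conjecture \ref{conj} holds for $\widehat{sl}_{r}$, for all $r\geq2$ and all
$m\geq n\geq0$.
\end{corollary}

\noindent\textbf{Remarks:}

\noindent(i) For $r\geq3$, the hypothesis of the theorem cannot be weakened to
$\min_{i}\kappa_{i}\geq\max_{i}\mu_{i}-1$. Take $\kappa=m\rho$,
$\mu=(m+1)\rho$, $J=\{1,2\}$ and $\theta=\alpha_{1}+\alpha_{2}$. Then
$\eta=\mu-(2m+1)\theta$ belongs to $\Pi_{J}(\mu)$, and $\nu=\kappa+\eta$ is
dominant with $\nu|_{J}=0$. By Proposition \ref{prop_face} with $w=1$, the
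multiplicity $c_{\kappa,\mu}^{\nu}$ is that of the trivial $sl_{3}$-module in
$V(m\theta)\otimes V((m+1)\theta)$, which is zero.

\noindent(ii) Two steps of the proof are specific to type $A$. Proposition
\ref{prop_fin} rests on the saturation theorem of \cite{KT}, and Lemma
\ref{lem_max} uses that all the coefficients of $\delta$ are equal to $1$. In
any symmetrizable type, Propositions \ref{prop_face} and \ref{prop_fin} still
give the nonvanishing in (\ref{eq_main}) when $\nu-\kappa$ is $W$-conjugate to an
element of $\Pi_{J}(\mu)$, for a subset $J$ all of whose connected components
are of finite type $A$.

\subsection{Appendix on arbitrary Kac--Moody algebras}

As noted in \cite{BJ}, Conjecture \ref{conj} can be stated for any symmetrizable
Kac--Moody algebra. In this generality it fails for every pair $m\geq n\geq1$.

\begin{proposition}
Let $m\geq n\geq1$, and let $\g$ be a symmetrizable Kac--Moody algebra having two
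nodes $i,j$ such that $\alpha_{i}(h_{j})\leq-(m+n+2)$. Set
\[
\beta=n\rho-\alpha_{i}-(m+n+1)\alpha_{j}.
\]
Then $\beta\in\Pi(n\rho)$ and $\nu=m\rho+\beta$ is dominant, but
$c_{m\rho,n\rho}^{\nu}=0$.
\end{proposition}

\begin{proof}
Set $a=-\alpha_{i}(h_{j})$. The weight $n\rho-\alpha_{i}$ belongs to
$\Pi(n\rho)$, and its $j$-th label is $n+a\geq m+n+1$. Hence
$\beta\in\Pi(n\rho)$. We have $\nu_{j}=a-(m+n+2)\geq0$ and
$\nu_{i}\geq2(m+n)-1$, while the other labels of $\nu$ are at least $m+n$. So
$\nu$ is dominant.

Let $v_{0}$ be a highest weight vector of $V(n\rho)$. The space
$V(n\rho)_{\beta}$ is spanned by the vectors $f_{j}^{s}f_{i}f_{j}^{t}v_{0}$ with
$s+t=m+n+1$. Such a vector vanishes unless $t\leq n$, that is, unless
$s\geq m+1$. Thus $V(n\rho)_{\beta}$ lies in the image of $f_{j}^{m+1}$. The
operators $e_{j}$ and $f_{j}$ are adjoint for the contravariant form, which is
nondegenerate on each weight space. So $e_{j}^{m+1}$ is injective on
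$V(n\rho)_{\beta}$, and Lemma \ref{lem_PRV} gives $c_{m\rho,n\rho}^{\nu}=0$.
\end{proof}

\noindent\textbf{Remark:} For $m=n=1$ the proposition applies to the twisted
affine type $A_{2}^{(2)}$, whose Cartan matrix has an entry equal to $-4$.

\begin{thebibliography}{99}
\bibitem{BZ} \textsc{A. Berenstein, A. Zelevinsky,} \textit{Triple
multiplicities for $sl(r+1)$ and the spectrum of the exterior algebra of the
adjoint representation}, J. Algebraic Combin. \textbf{1}, 7--22 (1992).

\bibitem{BJ} \textsc{R. Biswal, S. Jeralds,} \textit{Components of
$V(m\rho)\otimes V(n\rho)$}, preprint (2026), arXiv:2605.29802.

\bibitem{Br} \textsc{M. Brion,} \textit{On the general faces of the moment
polytope}, Int. Math. Res. Not., 185--201 (1999).

\bibitem{BK} \textsc{M. Brown, S. Kumar,} \textit{A study of saturated tensor
cone for symmetrizable Kac--Moody algebras}, Math. Ann. \textbf{360}, 901--936
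(2014).

\bibitem{CKM} \textsc{R. Chiriv\`{\i}, S. Kumar, A. Maffei,} \textit{Components
of $V(\rho)\otimes V(\rho)$}, Transform. Groups \textbf{22}, 645--650 (2017).

\bibitem{Fu} \textsc{W. Fulton,} \textit{Eigenvalues, invariant factors, highest
weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37}, 209--249
(2000).

\bibitem{GKO} \textsc{P. Goddard, A. Kent, D. Olive,} \textit{Unitary
representations of the Virasoro and super-Virasoro algebras}, Comm. Math. Phys.
\textbf{103}, 105--119 (1986).

\bibitem{JK} \textsc{S. Jeralds, S. Kumar,} \textit{Components of
$V(\rho)\otimes V(\rho)$ and dominant weight polyhedra for affine Kac--Moody Lie
algebras}, Transform. Groups.

\bibitem{Kac} \textsc{V. G. Kac,} \textit{Infinite dimensional Lie algebras},
third edition, Cambridge University Press (1990).

\bibitem{KR} \textsc{V. G. Kac, A. K. Raina,} \textit{Bombay lectures on highest
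weight representations of infinite dimensional Lie algebras}, World Scientific
(1987).

\bibitem{KW} \textsc{V. G. Kac, M. Wakimoto,} \textit{Modular and conformal
invariance constraints in representation theory of affine algebras}, Adv. Math.
\textbf{70}, 156--236 (1988).

\bibitem{Kl} \textsc{A. Klyachko,} \textit{Stable bundles, representation theory
and Hermitian operators}, Selecta Math. \textbf{4}, 419--445 (1998).

\bibitem{KT} \textsc{A. Knutson, T. Tao,} \textit{The honeycomb model of
$GL_{n}(\mathbb{C})$ tensor products I: proof of the saturation conjecture},
J. Amer. Math. Soc. \textbf{12}, 1055--1090 (1999).

\bibitem{PRV} \textsc{K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan,}
\textit{Representations of complex semi-simple Lie groups and Lie algebras},
Ann. of Math. \textbf{85}, 383--429 (1967).

\bibitem{Re} \textsc{N. Ressayre,} \textit{On the tensor semigroup of affine
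Kac--Moody Lie algebras}, J. Amer. Math. Soc. \textbf{35}, 309--360 (2022).

\bibitem{Ro} \textsc{M. Roth,} \textit{Reduction rules for
Littlewood--Richardson coefficients}, Int. Math. Res. Not., 4105--4134 (2011).
\end{thebibliography}

\end{document}
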